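\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\title{Scaling Limits of Symplectic Spherical Ensembles\\ from the Log-Convexity of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Byun and Forrester on the local correlations of the symplectic induced spherical ensemble along the real axis. It covers the bulk and both edges at strong non-unitarity, the regime of weak non-unitarity, and the singular origin. The Cauchy--Schwarz inequality traps each coefficient of the skew-kernel between two expressions involving only two moments of the weight, after which all the limits follow by dominated convergence. No differential equation and no asymptotic formula for a special function is used.
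\end{abstract}

\section{Introduction and results}

Among the three ensembles introduced by Ginibre \cite{Gi}, the quaternion one has eigenvalues that are repelled from the real axis. Near that axis its correlation functions remain Pfaffians in the large-$N$ limit. The bulk limit goes back to Mehta \cite{Me} and Kanzieper \cite{Ka}, and the limits at the edge and at a point charge were obtained by Akemann, Byun and Kang \cite{ABK}. Byun and Charlier \cite{BC} found a further limit for eigenvalues confined to a thin annulus.

The skew-kernel of such a Pfaffian process is a double sum. The usual way to analyse it is to find, for each model, a differential equation whose inhomogeneous terms are single sums. This has been done for the Ginibre \cite{ABK}, induced \cite{BC}, elliptic \cite{BE} and Wishart \cite{BN} ensembles, and most recently for products \cite{AAL}. Contour integrals give another route \cite{KL}, suited to points off the real axis.

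Byun and Forrester \cite{BF} used a differential equation to show that all the limits just listed occur in the \emph{symplectic induced spherical ensemble}. After deriving the equation, they expand three prefactors by Stirling's formula in each of three regimes. They then approximate three incomplete beta functions for real arguments, pass to complex arguments by Vitali's theorem, and take the solutions of the limiting equations from \cite{ABK,BC}. We know of no other proof of their theorem. Here we prove it by estimating the double sum directly. The only result we quote from random matrix theory is Kanzieper's general Pfaffian formula at finite $N$.

Write $\dd A(\zeta)=\dd^2\zeta/\pi$. For a weight $\omega$ on $\C$, consider the probability distribution
\begin{equation}\label{Gibbs}
\frac1{Z_N}\prod_{1\le j<l\le N}|\zeta_j-\zeta_l|^2|\zeta_j-\bar\zeta_l|^2\prod_{j=1}^N|\zeta_j-\bar\zeta_j|^2\,\omega(\zeta_j)\,\dd A(\zeta_j).
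\end{equation}
Its $k$-point correlation function $\bfR_{N,k}$ is $N!/(N-k)!$ times the density of $(\zeta_1,\dots,\zeta_k)$ with respect to $\dd A^{\otimes k}$. We call $\omega$ \emph{admissible} if it is radial, it is positive and continuous on $\C\setminus\{0\}$, and the moments
\[
h_i:=\int_\C|\zeta|^{2i}\omega(\zeta)\,\dd A(\zeta),\qquad 0\le i\le 2N,
\]
are finite. The eigenvalues of the symplectic induced spherical ensemble \cite{MP} follow \eqref{Gibbs} with the admissible weight
\begin{equation}\label{weight}
\omega(\zeta)=\frac{|\zeta|^{4L}}{(1+|\zeta|^2)^{2(n+L+1)}},\qquad n\ge N,\quad L\ge0.
\end{equation}
We do not require $n$ or $L$ to be integers.

For an antisymmetric function $\kappa$, put
\[
\Pf_k[\kappa](z_1,\dots,z_k):=\Pf\left[\begin{pmatrix}\kappa(z_j,z_l)&\kappa(z_j,\bar z_l)\\ \kappa(\bar z_j,z_l)&\kappa(\bar z_j,\bar z_l)\end{pmatrix}\right]_{j,l=1}^k .
\]
Since $\Pf(DMD)=\det D\cdot\Pf M$ for diagonal $D$, every function $g$ satisfies
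\begin{equation}\label{gauge}
\Pf_k[g(z)g(w)\kappa(z,w)]=\Pf_k[\kappa]\,\prod_{j=1}^kg(z_j)g(\bar z_j).
\end{equation}

\begin{Proposition}[the kernel at finite $N$]\label{Prop_finite}
Let $\omega$ be admissible, and for $0\le l\le j<N$ set
\begin{equation}\label{cjl}
c_{j,l}:=\frac12\,\frac{h_{2l+2}h_{2l+4}\cdots h_{2j}}{h_{2l+1}h_{2l+3}\cdots h_{2j+1}},
\end{equation}
where the numerator is $1$ if $j=l$.
\begin{itemize}
\item[$(a)$] We have
\begin{equation}\label{Pfaffian}
\bfR_{N,k}(\zeta_1,\dots,\zeta_k)=\Pf_k[\varkappa_N](\zeta_1,\dots,\zeta_k)\prod_{j=1}^k(\bar\zeta_j-\zeta_j)\,\omega(\zeta_j),
\end{equation}
where
\[
\varkappa_N(\zeta,\eta)=G_N(\zeta,\eta)-G_N(\eta,\zeta),\qquad
G_N(\zeta,\eta)=\sum_{0\le l\le j<N}c_{j,l}\,\zeta^{2j+1}\eta^{2l}.
\]
\item[$(b)$] The coefficients satisfy
\begin{equation}\label{Wallis}
\frac1{2\sqrt{h_{2l}\,h_{2j+2}}}\le c_{j,l}\le\frac1{2\sqrt{h_{2l+1}\,h_{2j+1}}}.
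\end{equation}
\end{itemize}
\end{Proposition}

\begin{Remark}
Part (a) is known \cite{AEP,Fo,Ip}. The simplification comes from part (b), which replaces a long product by two moments and so makes a closed formula for $c_{j,l}$ unnecessary. Its proof is the classical log-convexity argument behind Wallis' product and the Bohr--Mollerup theorem \cite{Ar}. We have not seen it applied to skew-kernels.

The idea of reading a skew-kernel as a Riemann sum is not new. It was used for the elliptic ensemble in \cite{Ka,AP} and away from the real axis in \cite{BC}. The closest precedent is the work of Byun, Ebke and Seo \cite{BES}, who treat the Ginibre ensemble with boundary confinement by Laplace's method. Termwise limits at the origin appear in \cite{Ip}.
\end{Remark}

We return to the weight \eqref{weight}. For large $N$ the points fill the annulus $r_1\le|\zeta|\le r_2$ with density $\delta$ at a real point $p$, where
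\[
r_1=\sqrt{\frac Ln},\qquad r_2=\sqrt{\frac{N+L}{n-N}},\qquad\delta=\frac{n+L}N\,\frac1{(1+p^2)^2}.
\]
We use these formulas only as notation. For $p\ge0$, the rescaled correlation functions are
\begin{equation}\label{rescale}
R_{N,k}(z_1,\dots,z_k):=\frac1{(N\delta)^k}\,\bfR_{N,k}\Big(p+\frac{\varepsilon z_1}{\sqrt{N\delta}},\dots,p+\frac{\varepsilon z_k}{\sqrt{N\delta}}\Big).
\end{equation}
Here $\varepsilon=-1$ at the inner edge $p=r_1>0$, and $\varepsilon=1$ otherwise. The limits will have the form
\[
\cR_k[\kappa](z_1,\dots,z_k):=\Pf_k[\kappa](z_1,\dots,z_k)\prod_{j=1}^k(\bar z_j-z_j)\,e^{-2|z_j|^2}.
\]
By \eqref{gauge}, one may equally place the factors $e^{-|z_j|^2-|z_l|^2}$ inside the Pfaffian, as in \cite{BF}. Finally, let
\[
f_z(u):=\tfrac12\erfc\big(\sqrt2(z-u)\big),\qquad W(f,g):=fg'-gf',\qquad E_{a,b}(z):=\sum_{i\ge0}\frac{z^i}{\Gamma(ai+b)}.
\]

\begin{Theorem}[{Byun and Forrester \cite[Theorem 1.4]{BF}}]\label{Thm_main}
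Fix $k\ge1$. As $N\to\infty$, the following limits hold uniformly on compact subsets of $\C^k$.
\begin{itemize}
\item[$(a)$] Strong non-unitarity. Let $L=aN$ and $n=(b+1)N$ with $a\ge0$ and $b>0$ fixed, and fix $p>0$ in $[r_1,r_2]$. Then $R_{N,k}\to\cR_k[\kappa_{\rm(s)}]$, where
\[
\kappa_{\rm(s)}(z,w)=\sqrt\pi\,e^{z^2+w^2}\int_EW(f_w,f_z)(u)\,\dd u,\qquad
E=\begin{cases}(-\infty,\infty)&\text{if }r_1<p<r_2,\\(-\infty,0)&\text{if }p\in\{r_1,r_2\}.\end{cases}
\]
\item[$(b)$] Weak non-unitarity. Let $L=N^2/\rho^2-N$ and $n=N^2/\rho^2$ with $\rho>0$ fixed, and let $p=1$. Then $R_{N,k}\to\cR_k[\kappa_{\rm(w)}]$, where, with $\gamma=\rho/(2\sqrt2)$,
\[
\kappa_{\rm(w)}(z,w)=\sqrt\pi\,e^{z^2+w^2}\Big(\int_{-\gamma}^{\gamma}W(f_w,f_z)(u)\,\dd u+f_w(\gamma)f_z(-\gamma)-f_z(\gamma)f_w(-\gamma)\Big).
\]
\item[$(c)$] The singular origin. Let $L\ge0$ and $b>0$ be fixed, $n=(b+1)N$ and $p=0$. Then $R_{N,k}\to\cR_k[\kappa_{\rm(o)}]$, where
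\[
\kappa_{\rm(o)}(z,w)=2(2zw)^{2L}\int_0^1s^{2L}\big(ze^{(1-s^2)z^2}-we^{(1-s^2)w^2}\big)E_{2,1+2L}\big((2szw)^2\big)\,\dd s.
\]
\end{itemize}
\end{Theorem}

\begin{Remark}\label{Rem_conv}
The statement makes three conventions explicit.
\begin{itemize}
\item[(i)] The Jacobian $(N\delta)^{-k}$ in \eqref{rescale} is absent from the definition displayed in \cite{BF}, but is used in the proof there.
\item[(ii)] In (c), $(2zw)^{2L}$ means $2^{2L}z^{2L}w^{2L}$, with conjugate values chosen for the powers of $z_j$ and $\bar z_j$. Its effect on $\cR_k$ is the factor $\prod_j4^L|z_j|^{4L}$.
\item[(iii)] The sign $\varepsilon$ points the coordinate out of the annulus at both edges, as in \cite{BES,AAL}. It is omitted in \cite{BF}, but it is needed at $p=r_1$. We also obtain the limit there without the sign, and it is the mirror image of the stated one; see Remark~\ref{Rem_edge}.
\end{itemize}
\end{Remark}

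Section~\ref{Sec_main} derives Theorem~\ref{Thm_main} from Proposition~\ref{Prop_finite} and one limit theorem for radial weights, Proposition~\ref{Prop_regular}. Both propositions are proved in Section~\ref{Sec_props}. Appendix~\ref{App}, which is not needed for the theorem, extends part (a) to radial subharmonic potentials.

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_main}

The plan is as follows.
\begin{itemize}
\item[(i)] Near a point $p>0$, the sum $G_N$ is a Riemann sum for a Gaussian integral over a triangle $\alpha<v<u<\beta$. This is Proposition~\ref{Prop_regular}.
\item[(ii)] Parts (a) and (b) then differ only in the values of $\alpha$ and $\beta$.
\item[(iii)] At the origin, $G_N$ converges term by term, which gives part (c).
\end{itemize}

For $-\infty\le\alpha<\beta\le\infty$ define
\begin{equation}\label{kab}
\kappa_{\alpha,\beta}(z,w):=\sqrt\pi\,e^{z^2+w^2}\iint_{\alpha<v<u<\beta}\big(f_z'(u)f_w'(v)-f_w'(u)f_z'(v)\big)\,\dd u\,\dd v,
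\end{equation}
where $f_z'(u)=\sqrt{2/\pi}\,e^{-2(z-u)^2}$. Integrating in $v$ first gives
\[
\kappa_{\alpha,\beta}(z,w)=\sqrt\pi\,e^{z^2+w^2}\Big(\int_\alpha^\beta W(f_w,f_z)(u)\,\dd u+f_w(\beta)f_z(\alpha)-f_z(\beta)f_w(\alpha)\Big).
\]
As $f_z(-\infty)=0$, the two kernels $\kappa_{\rm(s)}$ are $\kappa_{-\infty,\infty}$ and $\kappa_{-\infty,0}$. Also $\kappa_{\rm(w)}=\kappa_{-\gamma,\gamma}$. The substitution $(u,v)\mapsto(-v,-u)$ in \eqref{kab} shows that $\kappa_{0,\infty}(-z,-w)=-\kappa_{-\infty,0}(z,w)$. The resulting sign $(-1)^k$ in the Pfaffian cancels the one from $\prod_j(\bar z_j-z_j)$, so
\begin{equation}\label{mirror}
\cR_k[\kappa_{0,\infty}](-z_1,\dots,-z_k)=\cR_k[\kappa_{-\infty,0}](z_1,\dots,z_k).
\end{equation}

\begin{Proposition}[regular points]\label{Prop_regular}
Consider \eqref{Gibbs} with admissible weights $\omega_N$ such that $\omega_N(1)=1$. Let $\sigma=\sigma_N\to\infty$ and $\nu=\nu_N\in\R$, and define
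\begin{equation}\label{VN}
V_N(t):=-\log\big(r^{2\nu+2}\omega_N(r)\big)\Big|_{r=e^{t/\sigma}},\qquad u_i:=\frac{i-\nu}{4\sigma}.
\end{equation}
Suppose that
\begin{itemize}
\item[$(1)$] $V_N$ is convex on $\R$, and $V_N(t)\to4t^2$ locally uniformly;
\item[$(2)$] $u_0\to\alpha$ and $u_{2N}\to\beta$, where $-\infty\le\alpha<\beta\le\infty$.
\end{itemize}
Then, uniformly on compact subsets of $\C^k$,
\[
\sigma^{-2k}\,\bfR_{N,k}\Big(1+\frac{z_1}\sigma,\dots,1+\frac{z_k}\sigma\Big)\to\cR_k[\kappa_{\alpha,\beta}](z_1,\dots,z_k).
\]
\end{Proposition}

We shall use the following evident property of \eqref{Gibbs}. For $\lambda>0$, the points $\zeta_j/\lambda$ again follow \eqref{Gibbs}, with any constant multiple of $\omega(\lambda\,\cdot)$ as weight, and their correlation functions are $\lambda^{2k}\bfR_{N,k}(\lambda\,\cdot)$. Throughout, $m:=n+L$.

\begin{proof}[Proof of Theorem~\ref{Thm_main}\,$(a)$ and $(b)$]
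Put $\theta=p^2/(1+p^2)$. The points $\zeta_j/p$ have weight
\[
\omega_N(\zeta)=|\zeta|^{4L}\big(1-\theta+\theta|\zeta|^2\big)^{-2m-2}.
\]
Apply Proposition~\ref{Prop_regular} to them with
\[
\sigma=p\sqrt{N\delta}=\sqrt{m\theta(1-\theta)}\to\infty,\qquad\nu=2(m+1)\theta-2L-1.
\]
The quantity whose limit it gives is $R_{N,k}(\varepsilon z_1,\dots,\varepsilon z_k)$. We have
\[
V_N(t)=2(m+1)\Big(\log\big(1-\theta+\theta e^{2t/\sigma}\big)-\frac{2\theta t}\sigma\Big),\qquad
V_N''(t)=\frac{m+1}m\,\frac{8e^{2t/\sigma}}{(1-\theta+\theta e^{2t/\sigma})^2}.
\]
Thus $V_N(0)=V_N'(0)=0$, while $V_N''$ is positive and tends to $8$ locally uniformly. This proves (1). For (2), the definitions give
\[
u_0=\frac{L-np^2}{2p\sqrt m}+\frac{1-2\theta}{4\sigma},\qquad
u_{2N}=\frac{N+L-(n-N)p^2}{2p\sqrt m}+\frac{1-2\theta}{4\sigma},
\]
and the last term tends to zero.

In case (a), $m=(a+b+1)N$ and the two leading numerators are $(b+1)N(r_1^2-p^2)$ and $bN(r_2^2-p^2)$. Hence $(\alpha,\beta)$ is $(-\infty,\infty)$ if $r_1<p<r_2$, it is $(-\infty,0)$ if $p=r_2$, and it is $(0,\infty)$ if $p=r_1$. In the last case we conclude by \eqref{mirror}.

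In case (b), the numerators are $-N$ and $N$, and $\sqrt m\sim\sqrt2\,N/\rho$. Hence $(\alpha,\beta)=(-\gamma,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}\,$(c)$]
Now $N\delta=m$, so $R_{N,k}$ is the correlation function of \eqref{Gibbs} with the weight
\[
\omega_N(z)=|z|^{4L}\big(1+|z|^2/m\big)^{-2m-2}.
\]
This tends to $|z|^{4L}e^{-2|z|^2}$ locally uniformly. Let $h_i$, $c_{j,l}$ and $G_N$ refer to $\omega_N$. For $m\ge m_0$ we have $\omega_N(z)\le|z|^{4L}(1+|z|^2/m_0)^{-2m_0}$. Fixing $i$ and taking $m_0$ large, we obtain $h_i\to2^{-i-2L-1}\Gamma(i+2L+1)$ by dominated convergence. Therefore, for fixed $l,d\ge0$,
\begin{align*}
c_{l+d,l}=\frac1{2h_{2l}}\prod_{i=l}^{l+d}\frac{h_{2i}}{h_{2i+1}}
&\to\frac{2^{2l+2L}}{\Gamma(2l+2L+1)}\prod_{i=l}^{l+d}\frac1{i+L+\frac12}\\
&=\frac{2^{2l+2L+1}}{\Gamma(2l+2L+1)\,d!}\int_0^1s^{2l+2L}(1-s^2)^d\,\dd s,
\end{align*}
the last step being Euler's beta integral.

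Fix $T\ge1$. Keeping only the annulus $T<|z|<T+1$ in the integral for $h_i$ shows that $h_i\ge C^{-1}T^{2i}$, with $C$ independent of $i$ and $N$. By \eqref{Wallis}, $c_{j,l}\le CT^{-2j-2l-2}$. On $|z|,|w|\le T/2$ the terms of $G_N(z,w)$ are thus dominated by those of a convergent geometric double series. So we may sum the termwise limits over $l$ and $d$, and locally uniformly
\[
G_N(z,w)\to2^{2L+1}\int_0^1s^{2L}\,ze^{(1-s^2)z^2}E_{2,1+2L}\big((2szw)^2\big)\,\dd s.
\]
The limit of $\varkappa_N(z,w)$ is therefore $\kappa_{\rm(o)}(z,w)$ without its factor $z^{2L}w^{2L}$. Insert this in \eqref{Pfaffian}. By \eqref{gauge}, the factors $|z_j|^{4L}$ in the limiting weight restore $z^{2L}w^{2L}$.
\end{proof}

\begin{Remark}\label{Rem_edge}
With $\varepsilon=1$ at $p=r_1$, the proof gives the limit $\cR_k[\kappa_{0,\infty}]$. This differs from $\cR_k[\kappa_{-\infty,0}]$. Indeed, a translation in \eqref{kab} gives $\cR_1[\kappa_{-\infty,0}](x+\mathrm iy)=\cR_1[\kappa_{-\infty,-x}](\mathrm iy)$. As $x\to+\infty$ this tends to $0$. As $x\to-\infty$ it tends to the bulk density $-2\mathrm i\sqrt\pi\,ye^{-4y^2}\erf(2\mathrm iy)$, which is positive for $y\ne0$. The edge density is therefore not invariant under the reflection in \eqref{mirror}.
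\end{Remark}

\section{Proofs of Propositions~\ref{Prop_finite} and~\ref{Prop_regular}}\label{Sec_props}

\subsection{Proof of Proposition~\ref{Prop_finite}}

We recall Kanzieper's formula \cite{Ka}; see also \cite[Section 2]{AEP}. Define
\[
\langle f,g\rangle:=\int_\C\big(f(\zeta)g(\bar\zeta)-g(\zeta)f(\bar\zeta)\big)(\zeta-\bar\zeta)\,\omega(\zeta)\,\dd A(\zeta).
\]
Let $q_0,\dots,q_{2N-1}$ be monic polynomials with $\deg q_i=i$ such that
\[
\langle q_{2j},q_{2l}\rangle=\langle q_{2j+1},q_{2l+1}\rangle=0,\qquad\langle q_{2j},q_{2l+1}\rangle=\lambda_j\delta_{j,l},\qquad\lambda_j>0.
\]
Then \eqref{Pfaffian} holds with
\begin{equation}\label{Kanz}
\varkappa_N(\zeta,\eta)=\sum_{j=0}^{N-1}\frac{q_{2j+1}(\zeta)q_{2j}(\eta)-q_{2j}(\zeta)q_{2j+1}(\eta)}{\lambda_j}.
\end{equation}
This is usually stated for weights with all moments finite. That case suffices for (a), since we can restrict $\omega$ to a disc and let the radius tend to infinity on both sides of \eqref{Pfaffian}.

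\begin{proof}[Proof of $(a)$]
By rotation invariance, $\langle\zeta^i,\zeta^{i+1}\rangle=2h_{i+1}$, and $\langle\zeta^i,\zeta^{i'}\rangle=0$ unless $|i-i'|=1$. Set
\[
q_{2j+1}=\zeta^{2j+1},\qquad q_0=1,\qquad q_{2j}=\zeta^{2j}+\frac{h_{2j}}{h_{2j-1}}\,q_{2j-2}.
\]
Polynomials of the same parity are skew-orthogonal. For $j\ge1$ we have $\langle\zeta^{2j},\zeta^{2l+1}\rangle=2h_{2j+1}\delta_{j,l}-2h_{2j}\delta_{j-1,l}$, so induction on $j$ gives $\langle q_{2j},q_{2l+1}\rangle=2h_{2j+1}\delta_{j,l}$. Unwinding the recursion gives $q_{2j}(\eta)/(2h_{2j+1})=\sum_{l\le j}c_{j,l}\eta^{2l}$. Now apply \eqref{Kanz}.
\end{proof}

\begin{proof}[Proof of $(b)$]
By the Cauchy--Schwarz inequality, $h_i^2\le h_{i-1}h_{i+1}$. Let $X=h_{2l+2}h_{2l+4}\cdots h_{2j}$ and $Y=h_{2l+1}h_{2l+3}\cdots h_{2j+1}$, so that $c_{j,l}=X/(2Y)$. Multiply these inequalities first over the even, and then over the odd, indices $i$ in $[2l+1,2j+1]$. This gives
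\[
X^2\le\frac{Y^2}{h_{2l+1}h_{2j+1}},\qquad Y^2\le h_{2l}h_{2j+2}\,X^2,
\]
which is \eqref{Wallis}.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_regular}}

Below, $T>1$ is arbitrary but fixed, $N$ is large depending on $T$, and $C$ denotes constants that may depend on $T$ but not on $N$.

\medskip\noindent\emph{Step 1: the moments.} The substitution $|\zeta|=e^{t/\sigma}$ gives
\begin{equation}\label{hH}
h_i=\frac2\sigma H_N(u_i),\qquad H_N(u):=\int_\R e^{8ut-V_N(t)}\,\dd t.
\end{equation}
Since $V_N$ is convex, $V_N(0)=0$ and $V_N(\pm T)\to4T^2$, we have $V_N(t)\ge3T|t|$ for $|t|\ge T$. Dominated convergence, applied to $e^{2T|t|}\,|e^{-V_N(t)}-e^{-4t^2}|$, then shows that
\begin{equation}\label{Hlim}
H_N(u)\to\int_\R e^{8ut-4t^2}\,\dd t=\frac{\sqrt\pi}2\,e^{4u^2}
\end{equation}
uniformly for $|u|\le T/4$, and hence locally uniformly on $\R$. Keeping only $T\le t\le T+1$ in \eqref{hH} if $u\ge0$, and only $-T-1\le t\le-T$ if $u<0$, we also obtain
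\begin{equation}\label{Hlow}
H_N(u)\ge C^{-1}e^{8T|u|}\qquad\text{for all }u\in\R.
\end{equation}

\medskip\noindent\emph{Step 2: the double sum.} For $x,y\in\C$ put
\[
K_N(x,y):=\sigma^{-3}e^{-\nu(x+y)/\sigma}\,G_N\big(e^{x/\sigma},e^{y/\sigma}\big)
=\frac1{4\sigma^2}\sum_{0\le l\le j<N}\frac{4c_{j,l}}\sigma\,e^{4u_{2j+1}x+4u_{2l}y}.
\]
The squares $[u_{2j},u_{2j+2})\times[u_{2l},u_{2l+2})$, for $0\le l\le j<N$, are disjoint and have side $1/(2\sigma)$. Hence $K_N(x,y)=\iint_{\R^2}F_N(u,v)\,\dd u\,\dd v$, where $F_N$ equals the $(j,l)$ summand on the $(j,l)$ square and vanishes off the squares. By \eqref{Wallis} and \eqref{hH},
\begin{equation}\label{squeeze}
\frac1{\sqrt{H_N(u_{2j+2})H_N(u_{2l})}}\le\frac{4c_{j,l}}\sigma\le\frac1{\sqrt{H_N(u_{2j+1})H_N(u_{2l+1})}}.
\end{equation}
If $(u,v)$ lies in the $(j,l)$ square, each node in \eqref{squeeze} is within $1/(2\sigma)$ of $u$ or of $v$, respectively. This has two consequences for $|x|,|y|\le T-1$.

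First, \eqref{Hlow} and the upper bound in \eqref{squeeze} give
\[
|F_N(u,v)|\le Ce^{-4|u|-4|v|}\qquad\text{on }\R^2.
\]
Second, by assumption (2), a point with $\alpha<v<u<\beta$ eventually lies in one of the squares, and a point outside the closure of this region eventually lies in none. By \eqref{Hlim}, the two bounds in \eqref{squeeze} have the same limit. So for almost every $(u,v)$, uniformly in $x$ and $y$,
\[
F_N(u,v)\to\frac2{\sqrt\pi}\,e^{-2u^2-2v^2+4ux+4vy}\,\mathbf 1_{\alpha<v<u<\beta}
=\sqrt\pi\,e^{2x^2+2y^2}f_x'(u)f_y'(v)\,\mathbf 1_{\alpha<v<u<\beta}.
\]
Apply dominated convergence to the supremum over $|x|,|y|\le T-1$ of the modulus of the difference. In view of \eqref{kab}, we get, locally uniformly on $\C^2$,
\begin{equation}\label{Klim}
\widetilde K_N(x,y):=K_N(x,y)-K_N(y,x)\to e^{x^2+y^2}\kappa_{\alpha,\beta}(x,y).
\end{equation}

\medskip\noindent\emph{Step 3: the correlation functions.} Let $\zeta_j=1+z_j/\sigma$ and $x_j=\sigma\log\zeta_j$, with the principal branch. Then $\bar\zeta_j=e^{\bar x_j/\sigma}$, and $x_j\to z_j$ uniformly for $z_j$ in compact sets. By \eqref{Pfaffian} and \eqref{gauge},
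\[
\sigma^{-2k}\,\bfR_{N,k}(\zeta_1,\dots,\zeta_k)=\Pf_k[\widetilde K_N](x_1,\dots,x_k)\prod_{j=1}^k(\bar z_j-z_j)\,|\zeta_j|^{2\nu}\omega_N(\zeta_j).
\]
By \eqref{VN} and assumption (1),
\[
|\zeta_j|^{2\nu}\omega_N(\zeta_j)=|\zeta_j|^{-2}e^{-V_N(\operatorname{Re}x_j)}\to e^{-(z_j+\bar z_j)^2}.
\]
By \eqref{Klim} and \eqref{gauge}, the Pfaffian tends to $\Pf_k[\kappa_{\alpha,\beta}](z_1,\dots,z_k)\prod_je^{z_j^2+\bar z_j^2}$. Both limits are locally uniform. Since $z^2+\bar z^2-(z+\bar z)^2=-2|z|^2$, the proposition follows. \qed

\appendix
\section{General radial potentials}\label{App}

The limits in Theorem~\ref{Thm_main}\,(a) have previously been established one model at a time; see the discussions in \cite{BN,AAL}. Proposition~\ref{Prop_regular} gives them for a general class of weights, a statement we have not found in the literature.

\begin{Corollary}
Let $Q$ be radial, $C^2$ and subharmonic on $\C\setminus\{0\}$, and suppose that $\omega=e^{-2NQ}$ is admissible for large $N$. Let $p>0$ satisfy $\delta:=\partial\bar\partial Q(p)>0$ and $\tau:=pQ'(p)/2\in[0,1]$, where $Q'$ is the radial derivative. Define $R_{N,k}$ by \eqref{rescale}, with $\varepsilon=-1$ if $\tau=0$ and $\varepsilon=1$ otherwise. Then $R_{N,k}\to\cR_k[\kappa_{\rm(s)}]$ locally uniformly, where $E=\R$ if $0<\tau<1$ and $E=(-\infty,0)$ if $\tau\in\{0,1\}$.
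\end{Corollary}

\begin{proof}
Take $\omega_N(\zeta)=e^{-2N(Q(p\zeta)-Q(p))}$, $\sigma=p\sqrt{N\delta}$ and $\nu=2N\tau-1$. Then $V_N(0)=V_N'(0)=0$. With $r=pe^{t/\sigma}$, the function $V_N''(t)=8r^2\,\partial\bar\partial Q(r)/(p^2\delta)$ is nonnegative and tends to $8$ locally uniformly. Moreover $u_0=(1-2N\tau)/(4\sigma)$ and $u_{2N}=(1+2N(1-\tau))/(4\sigma)$. Apply Proposition~\ref{Prop_regular}, together with \eqref{mirror} if $\tau=0$.
\end{proof}

\end{document}
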